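\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\GG{\mathbb G_m}
\newcommand\OO{\mathcal O}
\newcommand\F{\mathcal F}
\newcommand\M{\mathcal M}
\newcommand\W{\mathcal W}
\newcommand\MM{\mathfrak M}
\newcommand\g{\mathfrak g}
\newcommand\m{\mathfrak m}
\newcommand\nn{\mathbf n}
\newcommand\wh{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
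\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Sheaves on K3 surfaces and quiver varieties]{Moduli of sheaves on K3 surfaces and quiver varieties: a short proof of the local structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbarello and Sacc\`a proved that a moduli space of pure dimension one sheaves on a K3 surface is locally a Nakajima quiver variety, and that moving the polarization off a wall amounts locally to a variation of GIT quotient. We give a short proof, which does not pass through formality. The Kuranishi equations are quadratic because they are eigenfunctions of a Liouville vector field, found by solving one linear system. The two notions of stability are matched by comparing subobjects over a single point of the moduli space. The resulting isomorphisms hold in the \'etale topology.
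\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A moduli space of semistable sheaves on a projective K3 surface $S$ carries a holomorphic symplectic form along its stable locus \cite{Mukai}, and may be singular at the points representing strictly polystable sheaves. Nakajima quiver varieties behave in the same way, with simple and semisimple representations in place of stable and polystable sheaves. The resemblance was noticed by Kaledin, Lehn and Sorger \cite{KLS}. Arbarello and Sacc\`a \cite{AS} turned it into a theorem for sheaves of pure dimension one, describing both the singularities and the symplectic resolutions that come from a change of polarization. The purpose of this note is to give a short proof of their theorem.

Let $F=\bigoplus_{i=1}^sF_i\otimes V_i$ be a sheaf with Mukai vector $v$, polystable for a polarization $H_0$, the $F_i$ being its distinct stable summands. The groups $\Ext^1(F_i,F_j)$ determine a quiver $Q$, and the $V_i$ a dimension vector $\nn$. To these are attached an affine quiver variety $\MM_0$ and, for each rational character $\theta\in\nn^\perp$ of $G=\prod\GL(V_i)$, a projective morphism $\xi:\MM_\theta\to\MM_0$. If $F$ has dimension one, then for each polarization $H$ adjacent to $H_0$ there is also a morphism $h:M_H(v)\to M_{H_0}(v)$. The result is the following; a more precise form is Theorem \ref{main}.

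\begin{theorem}[Arbarello--Sacc\`a]\label{main-intro}
There is a local analytic isomorphism
\[
\psi:(\MM_0,0)\cong(M_{H_0}(v),[F]).
\]
Suppose that $v=(0,D,\chi)$ is primitive, with $D$ a curve class and $\chi\ne0$. Then $\psi$ can be chosen so that each chamber $\mathfrak C$ of the ample cone having $H_0$ in its closure determines a chamber $\mathfrak D\subset\nn^\perp$, and $\psi$ identifies $\xi$ with $h$ for all $\theta\in\mathfrak D$ and $H\in\mathfrak C$. If $H\in\mathfrak C$ is scaled so that $H\cdot D=H_0\cdot D$, then $\mathfrak D$ is the chamber of the character
\[
(g_1,\dots,g_s)\longmapsto\prod_{i=1}^s\det(g_i)^{D_i\cdot H-D_i\cdot H_0},\qquad D_i=c_1(F_i).
\]
\end{theorem}

The first assertion is proved here for all polystable sheaves. It rests on the following quadraticity statement (Theorem \ref{quadratic}).

\begin{theorem}\label{quadratic-intro}
The base of the formal semiuniversal deformation of a polystable sheaf $F$ on $S$ is the completion at the origin of the zero scheme of the Yoneda square $\Ext^1(F,F)\to\Ext^2(F,F)$.
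\end{theorem}

Let us compare with earlier work. In \cite{AS}, quadraticity is deduced by a Fourier--Mukai transform from a formality theorem of Zhang \cite{Zhang}, which builds on Kaledin and Lehn \cite{KL} and uses twistor families. The general case is due to Yoshioka \cite{Yoshioka}. Formality of $R\Hom(F,F)$ for all polystable $F$ was proved by Budur and Zhang \cite{BZ}, then by Bandiera, Manetti and Meazzini \cite{BMM} through a study of $L_\infty$ minimal models, and for 2-Calabi--Yau categories by Davison \cite{Davison}. As for the resolutions, they are compared in \cite{AS} through determinant line bundles and estimates on the Quot scheme. Toda \cite[Theorem 7.7]{Toda} does this through convergent $A_\infty$ structures and noncommutative deformations, and the survey \cite{AS2} through the theory of $\Theta$-stability; see also \cite{HalpernLeistner}.

None of these results is used below. The proof has three steps.
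\begin{enumerate}
\item The Kuranishi equations $\kappa$ satisfy $\epsilon\kappa=2\kappa$ for an explicit formal vector field $\epsilon$ whose linear part is the Euler field. In coordinates that linearize $\epsilon$ they are therefore quadrics.
\item Such vector fields can be averaged over $G$. Hence the isomorphism between a Luna slice and the quadratic cone can be made equivariant, and then algebraic by ordinary Artin approximation.
\item Over the point $[F]$, subsheaves of the same slope and subrepresentations have the same numerical classes. So the two semistable loci agree over $[F]$ and, by properness, near $[F]$.
\end{enumerate}
What we quote is general: Kuranishi's formal construction, the theorems of Luna and Artin, and the basic GIT of sheaves and quivers.

The argument is closest to \cite{BMM}, from which we take the Dolbeault algebra with its trace pairing and the use of an equivariant splitting. The vector field $\epsilon$ replaces their induction on higher brackets, and proves only quadraticity, which is all that is needed. The idea that the curvature is a moment map goes back to Atiyah and Bott \cite{AB}, and the idea that zero sets of moment maps are locally quadratic cones to Arms, Marsden and Moncrief \cite{AMM}. The approximation step is an algebraic version of the equivariant approximation theorem of Bierstone and Milman \cite{BM}; see \cite{AHR} for a general statement. Treating filtrations as maps from $[\mathbb A^1/\GG]$ is due to Halpern-Leistner and Heinloth \cite{HalpernLeistner0,Heinloth}, and is also the point of view of \cite{AS2}.

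The paper is arranged as follows. {\bf Section \ref{generalities}} fixes notation and recalls the walls in the ample cone. Step (1) is carried out in {\bf Section \ref{quadraticity}} and step (2) in {\bf Section \ref{equivariant}}. After the reminders on quivers in {\bf Section \ref{quivers}}, the main theorem is stated in {\bf Section \ref{statement}}. Step (3) and the end of the proof occupy {\bf Section \ref{proof}}.

\section{Notation and preliminaries on moduli spaces of sheaves}\label{generalities}

We work over $\CC$, and schemes are not assumed to be reduced. Let $S$ be a projective K3 surface, with a nonzero holomorphic two-form $\sigma$. A polarization is a rational ample class. We write $\M_H(v)$ for the stack of Gieseker $H$-semistable sheaves with Mukai vector $v$, and $M_H(v)$ for its projective moduli space, a GIT quotient of an open subset of a Quot scheme \cite[\S4.3]{HL}.

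The map from a stack of GIT semistable points to the GIT quotient is a good moduli space. We use three properties of such maps: they are closed, they are universal for maps to schemes, and they remain good moduli spaces after any base change \cite[Proposition 4.7, Theorem 4.16]{Alper}.

Throughout, we fix an $H_0$-polystable sheaf
\[
F=\bigoplus_{i=1}^sF_i\otimes V_i,
\]
with Mukai vector $v$, where the $F_i$ are stable and pairwise non-isomorphic. We set
\[
G=\Aut(F)=\prod\GL(V_i),\qquad \g=\End(F)=\bigoplus\End(V_i),\qquad T=\Ext^1(F,F),
\]
and abbreviate $\M=\M_{H_0}(v)$ and $M=M_{H_0}(v)$.

\begin{theorem}[Luna]\label{luna}\leavevmode
\begin{enumerate}
\item[(a)] There are an affine $G$-scheme $Z$ of finite type, a fixed point $q\in Z$, and an \'etale morphism $Z\sslash G\to M$, together with an isomorphism
\[
[Z/G]\cong\M\times_M(Z\sslash G)
\]
over $Z\sslash G$, which sends $q$ to $F$ and induces the identity $G\to\Aut(F)$.
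\item[(b)] Let $\phi:W\to Z$ be an equivariant morphism of affine $G$-schemes of finite type, \'etale at a fixed point $w$. After shrinking $B=W\sslash G$ to an affine neighborhood of the image of $w$, and $W$ to its preimage, $B\to Z\sslash G$ is \'etale and $W=Z\times_{Z\sslash G}B$.
\end{enumerate}
\end{theorem}

Part (a) is the slice theorem applied to the Quot scheme \cite{Luna}, \cite[Theorem 4.2.12]{HL}. Part (b) is the fundamental lemma \cite[p.~94]{Luna}, \cite[Theorem 6.10]{Alper2}.

In the rest of this section $F$ has dimension one, and $v=(0,D,\chi)$ with $\chi\neq0$. Consider the vectors $u=(0,\Gamma,m)$ such that $\Gamma$ and $D-\Gamma$ are effective or zero, and set
\[
\ell_u(H)=m\,(D\cdot H)-\chi\,(\Gamma\cdot H).
\]
A pure sheaf $E$ with Mukai vector $v$ is $H$-semistable exactly when $\ell_{v(E')}(H)\le0$ for all $E'\subset E$. There are finitely many classes $\Gamma$, and $\ell_u$ has no zero on the ample cone unless $|m|\le|\chi|$. The signs of the $\ell_u$ thus divide the ample cone into finitely many convex sets, called \emph{faces}. The open faces are the \emph{chambers}, and the \emph{walls} are the hyperplanes $\ell_u=0$, with $\ell_u\not\equiv0$, that meet the ample cone. We call $H$ \emph{adjacent} to $H_0$ if the closure of its face contains $H_0$.

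\begin{lem}\label{adjacent}
Let $H$ be adjacent to $H_0$. A sheaf $E$ with Mukai vector $v$ is $H$-semistable if and only if it is $H_0$-semistable and $\ell_{v(E')}(H)\le0$ for every $E'\subset E$ with $\ell_{v(E')}(H_0)=0$.
\end{lem}

\begin{proof}
If $\ell_u(H_0)\neq0$, then $\ell_u(H)$ has the same sign as $\ell_u(H_0)$.
\end{proof}

So $\M_H(v)$ is an open substack of $\M$, and the inclusion induces a proper morphism
\[
h:M_H(v)\longrightarrow M.
\]

\section{Quadraticity of the Kuranishi equations}\label{quadraticity}

In this section and the next, $F$ may have any dimension. Choose a finite locally free resolution $E_i^\bullet$ of each $F_i$, put $E^\bullet=\bigoplus E_i^\bullet\otimes V_i$, and consider the differential graded algebra
\[
L=A^{0,*}\big(S,\mathcal End^\bullet(E^\bullet)\big),\qquad H^*(L)=\Ext^*(F,F).
\]
It contains $\g$ as a space of cocycles of degree zero. It is a direct sum of copies of the $G$-modules $\Hom(V_i,V_j)$, so every $G$-submodule of $L$ has a $G$-invariant complement. With the graded commutator as bracket, $L$ controls the infinitesimal deformations of $F$: the functor $\Def_F$ is isomorphic to the functor of solutions of $da+a^2=0$ modulo gauge equivalence, and its tangent space is $H^1(L)=T$ \cite{FIM}.

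Define $\tau:L^2\to\CC$ by $\tau(a)=\int_S\sigma\wedge\str(a)$, where $\str$ is the supertrace. By Stokes' theorem and the symmetry of the supertrace,
\begin{equation}\label{trace}
\tau(da)=0,\qquad \tau(ab)=(-1)^{|a||b|}\tau(ba).
\end{equation}
The pairing $\tau(ab)$ induces Serre duality on cohomology. In particular
\[
\Omega(a,b)=\tau(ab),\qquad a,b\in L^1,
\]
induces a symplectic form on $T$, and $\Ext^2(F,F)=\g^\vee$. The components of the Yoneda square are the quadrics
\[
\mu_\gamma(x)=\tau(\gamma x^2),\qquad \gamma\in\g,\ x\in T.
\]
Let $C\subset T$ be the $G$-invariant cone that they define as a scheme.

\begin{theorem}\label{quadratic}
The ring $\wh\OO_{C,0}$ is a hull of $\Def_F$, compatibly with the identification of both tangent spaces with $T$.
\end{theorem}

We begin with a formal version of Poincar\'e's linearization theorem.

\begin{defin}
Let $(A,\m)$ be a complete noetherian local $\CC$-algebra with residue field $\CC$. An \emph{Euler derivation} of $A$ is a $\CC$-derivation $\epsilon:A\to A$ such that $\epsilon a\equiv a\pmod{\m^2}$ for all $a\in\m$.
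\end{defin}

\begin{lem}\label{euler}
An Euler derivation $\epsilon$ determines an isomorphism of algebras
\[
A\cong\prod_{k\ge0}\m^k/\m^{k+1}.
\]
If $\epsilon a=ka$, then $a\in\m^k$, and the isomorphism sends $a$ to its class in $\m^k/\m^{k+1}$.
\end{lem}

\begin{proof}
By the Leibniz rule, $\epsilon$ preserves $\m^k$ and acts on $\m^k/\m^{k+1}$ as multiplication by $k$. Hence $\prod_{k<r}(\epsilon-k)$ annihilates $A/\m^r$. It follows that $\epsilon$ is diagonalizable on $A/\m^r$, and that for $k<r$ its $k$-th eigenspace lies in $\m^k/\m^r$ and projects isomorphically onto $\m^k/\m^{k+1}$. The eigenspaces form an algebra grading, again by the Leibniz rule. Now pass to the limit over $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
Choose $G$-invariant decompositions
\[
L^i=dL^{i-1}\oplus\mathcal H^i\oplus K^i,\qquad i=1,2,
\]
where $dL^{i-1}\oplus\mathcal H^i$ is the space of cocycles, and identify $\mathcal H^1$ with $T$. Let $\g^\perp\subset L^2$ be the space of those $a$ with $\tau(\gamma a)=0$ for all $\gamma\in\g$. It contains $dL^1$ by \eqref{trace}, and $L^2=\mathcal H^2\oplus\g^\perp$ by Serre duality. We may therefore choose $K^2$ so that $dL^1\oplus K^2=\g^\perp$. Let $\delta:L^2\to K^1$ be the projection onto $dL^1$ followed by the inverse of $d:K^1\to dL^1$.

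Let $e_1,\dots,e_r$ be a basis of $T$, write $x=\sum x_je_j$, and put $P=\CC[[x_1,\dots,x_r]]$. The recursion
\[
\alpha=x-\delta(\alpha^2)
\]
defines a unique power series $\alpha(x)=x+(\text{higher order terms})$ with coefficients in $L^1$. Kuranishi's theorem, in its formal version \cite{GM}, \cite[\S4]{Manetti}, says that the quotient of $P$ by the components of the projection of $\alpha^2$ to $\mathcal H^2$ is a hull of $\Def_F$. By our choice of $K^2$, these components are
\[
\kappa_\gamma=\tau(\gamma\alpha^2)=\mu_\gamma+(\text{terms of order at least }3),\qquad\gamma\in\g.
\]
Since $\delta$ is equivariant, so is $\alpha$. Differentiating $g\,\alpha(x)\,g^{-1}=\alpha(g\cdot x)$ in $g$ gives
\begin{equation}\label{tangent}
[\gamma,\alpha]=\sum_j(\gamma\cdot x)_j\,\partial_j\alpha,\qquad \partial_j=\partial/\partial x_j.
\end{equation}

The matrix $\Omega(\partial_j\alpha,\partial_k\alpha)$ is invertible over $P$, because its constant term is $\Omega(e_j,e_k)$. Hence there is a unique derivation $\epsilon=\sum u_k\partial_k$ of $P$ such that
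\begin{equation}\label{liouville}
\Omega(\partial_j\alpha,\epsilon\alpha)=\Omega(\partial_j\alpha,\alpha),\qquad j=1,\dots,r.
\end{equation}
This is a Liouville field for the symplectic form $\alpha^*\Omega$. The terms of order at most one in \eqref{liouville} show that $u_k=x_k+(\text{higher order terms})$, so $\epsilon$ is an Euler derivation.

By \eqref{trace}, we have $\Omega([\gamma,a],b)=\tau\big(\gamma(ab+ba)\big)$ for $a,b\in L^1$. Combining this with \eqref{tangent} and \eqref{liouville}, we obtain
\begin{equation}\label{key}
\epsilon\kappa_\gamma=\Omega([\gamma,\alpha],\epsilon\alpha)=\Omega([\gamma,\alpha],\alpha)=2\kappa_\gamma.
\end{equation}
Lemma \ref{euler} now gives an automorphism of $P$, tangent to the identity, which sends each $\kappa_\gamma$ to its quadratic term $\mu_\gamma$.
\end{proof}

\section{A $G$-equivariant \'etale chart}\label{equivariant}

Let $(Z,q)$ be the slice of Theorem \ref{luna}(a).

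\begin{prop}\label{formal}
There is a $G$-equivariant isomorphism $\wh\OO_{Z,q}\cong\wh\OO_{C,0}$.
\end{prop}

\begin{proof}
The morphism $[Z/G]\to\M$ is \'etale, so $Z\to\M$ is smooth. As $q$ is fixed by $G$, the Kodaira--Spencer map $T_qZ\to T$ is an isomorphism, and it is equivariant. Thus $A=\wh\OO_{Z,q}$ is a hull of $\Def_F$. By Theorem \ref{quadratic} and the uniqueness of hulls \cite[Proposition 2.9]{Schlessinger}, there is an isomorphism $A\cong\wh\OO_{C,0}$ which is equivariant on tangent spaces. This has two consequences.

First, the induced isomorphism $\bigoplus\m^k/\m^{k+1}\cong\CC[C]$ is equivariant, since both algebras are generated in degree one. Second, $A$ has an Euler derivation $\epsilon$, coming from the grading of $\CC[C]$.

On each $A/\m^r$, average the derivations $g\epsilon g^{-1}$ over a maximal compact subgroup of $G$. These averages are compatible as $r$ varies, and define an Euler derivation of $A$ that commutes with $G$. For this derivation, the isomorphism of Lemma \ref{euler} is equivariant.
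\end{proof}

We recall Artin's approximation theorem \cite[Corollary 2.1]{Artin}. Let $R$ be a finitely generated $\CC$-algebra and $\mathfrak p$ a maximal ideal. If a finite system of polynomial equations over $R$ has a solution in the $\mathfrak p$-adic completion $\wh R$, then it has a solution on some affine \'etale neighborhood of $\mathfrak p$, congruent to the given one modulo any prescribed power of $\mathfrak p$.

\begin{prop}\label{chart}
There are a pointed affine scheme $(B,b)$, \'etale morphisms
\[
(C\sslash G,0)\longleftarrow(B,b)\longrightarrow(M,[F]),
\]
and an isomorphism over $B$
\begin{equation}\label{iso}
[C/G]\times_{C\sslash G}B\;\cong\;\M\times_MB,
\end{equation}
which sends $(0,b)$ to $(F,b)$ and induces the identity $G\to\Aut(F)$.
\end{prop}

\begin{proof}
Embed $Z$ equivariantly in a representation $U$ of $G$, with $q$ at the origin, as the zero scheme of an equivariant polynomial map $f:U\to U'$ to another representation. Put $R=\CC[C]^G$, and let $\wh R$ be its completion at the irrelevant ideal $\mathfrak p$. The modules of covariants
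\[
N_U=(\CC[C]\otimes U)^G,\qquad N_{U'}=(\CC[C]\otimes U')^G
\]
are finitely generated graded $R$-modules. Tensoring either of them with $\wh R$ thus gives the product of its graded pieces, that is, the corresponding module of formal equivariant maps.

Let $p_1,\dots,p_k$ generate $N_U$. The isomorphism of Proposition \ref{formal} is a formal equivariant map $\wh\phi$ from $C$ to $U$. So $\wh\phi=\sum\wh a_jp_j$, where $(\wh a_j)\in\wh R^k$ is a solution of
\[
f\Big(\sum a_jp_j\Big)=0.
\]
The left side is a polynomial in the $a_j$ with coefficients in $N_{U'}$. Choose a finite presentation of $N_{U'}$, and add one unknown for each relation. The equation then becomes a finite polynomial system over $R$. By Artin's theorem it has a solution $(a_j)$ on an affine \'etale neighborhood $(B,b)$ of $0\in C\sslash G$, congruent to $(\wh a_j)$ modulo $\mathfrak p^2$.

Set $W=C\times_{C\sslash G}B$ and $w=(0,b)$, so that $W\sslash G=B$ and $\wh\OO_{W,w}=\wh\OO_{C,0}$. Then $\phi=\sum a_jp_j$ is an equivariant morphism $W\to Z$, which agrees with $\wh\phi$ to first order at $w$. Hence $\phi^*:\wh\OO_{Z,q}\to\wh\OO_{W,w}$ is surjective. A surjection between isomorphic noetherian rings is bijective, so $\phi$ is \'etale at $w$. By Theorem \ref{luna}, after shrinking $B$ the composition $B\to Z\sslash G\to M$ is \'etale, and
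\[
[W/G]=[Z/G]\times_{Z\sslash G}B=\M\times_MB.\qedhere
\]
\end{proof}

\section{Preliminaries on quiver varieties}\label{quivers}

Let $Q$ be a quiver with vertices $1,\dots,s$, and let $\nn=(\dim V_i)_i$. A point of $\Rep(\overline Q,\nn)$ assigns to each edge $e:i\to j$ of $Q$ two linear maps, $x_e:V_i\to V_j$ and $y_e:V_j\to V_i$. The group $G$ acts by conjugation, with moment map
\[
\mu=\sum_e[x_e,y_e]:\Rep(\overline Q,\nn)\longrightarrow\g.
\]
Let $\nn^\perp\subset\QQ^s$ be the orthogonal complement of $\nn$. We regard $\theta\in\nn^\perp$ as the rational character $\prod\det(g_i)^{\theta_i}$, and define the quiver variety as the GIT quotient
\[
\MM_\theta=\mu^{-1}(0)\sslash_\theta G.
\]
It comes with a projective morphism $\xi:\MM_\theta\to\MM_0=\mu^{-1}(0)\sslash G$. By King's criterion \cite[Proposition 3.1]{King}, a representation is $\theta$-semistable if and only if $\theta\cdot\beta\ge0$ for the dimension vector $\beta$ of each of its subrepresentations.

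Write $0<\beta<\nn$ if $0\le\beta_i\le n_i$ for all $i$ and $\beta\ne0,\nn$. The walls in $\nn^\perp$ are the hyperplanes $\theta\cdot\beta=0$, where $0<\beta<\nn$ is a positive root, and the chambers are the convex regions they cut out. The semistable locus is the same for all $\theta$ in a chamber \cite[Lemma 2.12]{Nakajima}. We shall need nothing else about roots.

\begin{rem}\label{transpose}
Choose bases of the $V_i$. The involution $(x_e,y_e)\mapsto({}^ty_e,{}^tx_e)$ transposes $\mu$, and is equivariant for the automorphism $g\mapsto{}^tg^{-1}$ of $G$. It therefore induces an involution $\iota$ of $\MM_0$ fixing $0$, and isomorphisms $\MM_{-\theta}\cong\MM_\theta$ lying over $\iota$. In particular, Theorem \ref{main-intro} is insensitive to the sign convention in King's criterion, which is reversed in \cite{AS}.
\end{rem}

\section{The main theorem}\label{statement}

The quiver $Q$ attached to $F$ has $\dim\Ext^1(F_i,F_j)$ edges from $i$ to $j$ for $i<j$, and $\frac12\dim\Ext^1(F_i,F_i)$ loops at $i$. The following identification is well known \cite{KLS,AS}.

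\begin{lem}\label{extquiver}
There is a $G$-equivariant linear isomorphism $T\cong\Rep(\overline Q,\nn)$ that identifies $C$ with $\mu^{-1}(0)$.
\end{lem}

\begin{proof}
We have $T=\bigoplus_{i,j}\Ext^1(F_i,F_j)\otimes\Hom(V_i,V_j)$. The skew form $\tau(ab)$ puts $\Ext^1(F_i,F_j)$ and $\Ext^1(F_j,F_i)$ in duality. So $\bigoplus\Ext^1(F_i,F_j)$ has a symplectic basis consisting, for each edge $e:i\to j$, of elements $a_e\in\Ext^1(F_i,F_j)$ and $a_e^*\in\Ext^1(F_j,F_i)$ with $\tau(a_ea_e^*)=1$. For $x=\sum(a_e\otimes x_e+a_e^*\otimes y_e)$ we find
\[
\mu_\gamma(x)=\tau(\gamma x^2)=\tr\Big(\gamma\sum_e[x_e,y_e]\Big).\qedhere
\]
\end{proof}

Suppose that $F$ has dimension one, with $v=(0,D,\chi)$, and write $v(F_i)=(0,D_i,\chi_i)$. Scaling a polarization does not affect stability, so from now on we assume $H\cdot D=H_0\cdot D$. Put
\[
\theta_H=(D_i\cdot H-D_i\cdot H_0)_{i=1,\dots,s}\in\nn^\perp,\qquad v(\beta)=\sum\beta_i\,v(F_i).
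\]
As $F_i$ and $F$ have the same $H_0$-slope, $\chi_i\,(D\cdot H)=\chi\,(D_i\cdot H_0)$. Hence
\begin{equation}\label{dictionary}
\ell_{v(\beta)}(H)=-\chi\;\theta_H\cdot\beta,\qquad\text{and in particular}\qquad\ell_{v(\beta)}(H_0)=0.
\end{equation}

\begin{theorem}\label{main}
Let $F$ be an $H_0$-polystable sheaf on $S$, with Mukai vector $v$.
\begin{enumerate}
\item[(i)] There are a pointed affine scheme $(B,b)$ and \'etale morphisms
\[
(\MM_0,0)\longleftarrow(B,b)\longrightarrow(M_{H_0}(v),[F]).
\]
They induce a local analytic isomorphism $\psi:(\MM_0,0)\cong(M_{H_0}(v),[F])$.
\item[(ii)] Suppose that $F$ has dimension one and $\chi\ne0$. The data in {\rm(i)} can be chosen so that, for every $H$ adjacent to $H_0$, there is an isomorphism over $B$
\[
\MM_{\theta_H}\times_{\MM_0}B\;\cong\;M_H(v)\times_{M_{H_0}(v)}B.
\]
In particular, $\psi$ identifies $\xi:\MM_{\theta_H}\to\MM_0$ with $h:M_H(v)\to M_{H_0}(v)$ over neighborhoods of $0$ and $[F]$.
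\item[(iii)] Suppose also that $v$ is primitive, and let $\mathfrak C$ be a chamber with $H_0$ in its closure. The $\theta_H$, for $H\in\mathfrak C$, all lie in one chamber $\mathfrak D\subset\nn^\perp$, and {\rm(ii)} holds for every $H\in\mathfrak C$ with any $\theta\in\mathfrak D$ in place of $\theta_H$.
\end{enumerate}
\end{theorem}

\begin{rem}
The morphisms in (iii) are the symplectic resolutions of \cite{AS}. The condition $\chi\ne0$ is the one under which walls are defined there. When $\chi=0$, stability does not depend on the polarization and $h$ is the identity.

One may also prefer to discard the walls on which no sheaf becomes strictly semistable. This changes nothing. The space $M_H(v)$ is constant on each of the resulting larger chambers, and if such a chamber has $H_0$ in its closure, it contains one of our chambers with the same property. Moreover, moving $H$ along the segment towards $H_0$ preserves the ray of $\theta_H$ and eventually makes $H$ adjacent to $H_0$, so the formula for the character remains valid.
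\end{rem}

\section{Proof of the main theorem}\label{proof}

Part (i) follows from Proposition \ref{chart} and Lemma \ref{extquiver}. Assume now that $F$ has dimension one and $\chi\ne0$, and let $\W$ be the stack on either side of \eqref{iso}. Its fibre over $b$ is at the same time the fibre of $\M\to M$ over $[F]$ and the fibre of $[C/G]\to\MM_0$ over $0$. The latter is $[N/G]$, where $N\subset C$ is the cone defined by the homogeneous invariants of positive degree.

Thus $N$ parametrizes both representations of $\overline Q$ and a $G$-linearized flat family $\F$ of $H_0$-semistable sheaves. The fibre $\F_0$ is $F$, with its natural action of $G$.

\subsection{Subsheaves and subrepresentations}

\begin{lem}\label{weights}
Let $\lambda:\GG\to G$ fix a point $y\in N$, and let $V_i^k\subset V_i$ be the subspace of weight $k$. Then the summand of weight $k$ of $\F_y$ has Mukai vector $\sum_i(\dim V_i^k)\,v(F_i)$.
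\end{lem}

\begin{proof}
Pull $\F$ back by the map $\mathbb A^1\to N$, $t\mapsto ty$, whose image is fixed pointwise by $\lambda$. The pull-back splits into weight summands. Each is flat over $\mathbb A^1$, and so has constant Mukai vector. At $t=0$ the summand of weight $k$ is $\bigoplus F_i\otimes V_i^k$.
\end{proof}

\begin{prop}\label{subobjects}
For every $x\in N$, the following two sets of Mukai vectors coincide:
\begin{gather*}
\{\,v(\beta)\mid\beta\text{ is the dimension vector of a subrepresentation of }x\,\},\\
\{\,v(E')\mid E'\subset\F_x,\ \ \ell_{v(E')}(H_0)=0\,\}.
\end{gather*}
\end{prop}

\begin{proof}
Let $\Theta=[\mathbb A^1/\GG]$. We recall the Rees construction. A flat family of sheaves, or of representations, over $\Theta$ is a finitely generated graded module $\bigoplus E_k$ on which the coordinate $t$ acts by injections $E_k\to E_{k+1}$. This is the same as a finite filtration $(E_k)$ of the fibre at $1$. The fibre at $0$ is $\bigoplus E_k/E_{k-1}$, graded by the weights of $\GG$.

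A morphism $f:\Theta\to[N/G]$ with $f(1)\cong x$ therefore gives a filtration of the representation $x$, with dimension vectors $\beta^k$ say, and a filtration $(E_k)$ of the sheaf $\F_x$. The restriction of $f$ to $0$ is given by a point $y\in N$ and a one-parameter subgroup of $G$ fixing $y$. By Lemma \ref{weights}, $v(E_k/E_{k-1})=v(\beta^k-\beta^{k-1})$. Summing over $k$ we get
\[
v(E_k)=v(\beta^k),
\]
and this vector belongs to both sets, by \eqref{dictionary}.

It remains to see that every subobject of either kind occurs in such a filtration. A subrepresentation of $x$ gives a two-step filtration, hence a morphism $\Theta\to[C/G]$. Likewise, let $E'\subset\F_x$ satisfy $\ell_{v(E')}(H_0)=0$. Then $E'\oplus\F_x/E'$ is $H_0$-semistable, so the two-step filtration gives a morphism $\Theta\to\M$. Every morphism from $\Theta$ to a scheme is constant. The two morphisms therefore factor through the fibres over $0\in\MM_0$ and over $[F]\in M$ respectively, and both fibres are $[N/G]$.
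\end{proof}

\subsection{Comparison of the semistable loci}

Let $H$ be adjacent to $H_0$, and put $\theta=\operatorname{sgn}(\chi)\,\theta_H$. Denote by $\W^H\subset\W$ the open substack where the sheaf is $H$-semistable, and by $\W^\theta\subset\W$ the one where the representation is $\theta$-semistable.

\begin{prop}\label{loci}
After shrinking $B$ around $b$, we have $\W^H=\W^\theta$.
\end{prop}

\begin{proof}
Let $x\in N$. By Lemma \ref{adjacent} and Proposition \ref{subobjects}, $\F_x$ is $H$-semistable if and only if $\ell_{v(\beta)}(H)\le0$ for the dimension vector $\beta$ of every subrepresentation of $x$. By \eqref{dictionary} this inequality reads $\theta\cdot\beta\ge0$, which is King's criterion. So $\W^H$ and $\W^\theta$ have the same fibre over $b$.

By base change, the morphisms
\begin{equation}\label{gms}
\W^H\longrightarrow M_H(v)\times_MB,\qquad\W^\theta\longrightarrow\MM_\theta\times_{\MM_0}B
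\end{equation}
are good moduli spaces, and their targets are proper over $B$. Hence $\W^H\to B$ and $\W^\theta\to B$ are closed maps. Now $\W^H\setminus\W^\theta$ is closed in $\W^H$, and $\W^\theta\setminus\W^H$ is closed in $\W^\theta$. Their images in $B$ are thus closed, and do not contain $b$. It suffices to replace $B$ by an affine neighborhood of $b$ that avoids them.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The substack $\W^H$ depends only on the face of $H$, and by \eqref{dictionary} so does $\W^\theta$. There are finitely many faces, so a single $B$ satisfies Proposition \ref{loci} for all $H$ adjacent to $H_0$. By universality, the two good moduli spaces in \eqref{gms} are then isomorphic over $B$. This proves (ii) if $\chi>0$. If $\chi<0$, it proves (ii) with $-\theta_H$ in place of $\theta_H$, and we correct the sign, for all $H$ at once, by composing $B\to\MM_0$ with the involution $\iota$ of Remark \ref{transpose}.

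For (iii), let $0<\beta<\nn$ and write $v(\beta)=(0,\Gamma,m)$. Both $\Gamma$ and $D-\Gamma$ are effective and nonzero. If $\ell_{v(\beta)}$ vanished identically, we would have $mD=\chi\Gamma$, so that $v(\beta)=(m/\chi)\,v$ with $0<m/\chi<1$. This is impossible, because $v$ is primitive. Hence $\ell_{v(\beta)}=0$ is a wall, and by \eqref{dictionary} the number $\theta_H\cdot\beta$ has a constant nonzero sign as $H$ varies in $\mathfrak C$. Since this holds for every such $\beta$, the $\theta_H$ lie in a single chamber $\mathfrak D$. Finally, $\MM_\theta=\MM_{\theta_H}$ for every $\theta\in\mathfrak D$, and (iii) follows from (ii).
\end{proof}

\end{document}
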